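\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newtheorem*{prob}{Problem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\spin}{\mathrm{spin}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\Spin}{\mathrm{Spin}}

\title{On the domain of meromorphy of the Hecke series of a Siegel modular form.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In degrees $1$ and $2$, the Dirichlet series formed with the Hecke eigenvalues of a Siegel eigenform is meromorphic in the plane, by theorems of Hecke and Andrianov. We prove that this fails for cusp forms in every degree $n\geq3$, and we give a formula for the natural boundary. The formula holds for all eigenforms of degree $3$, for the Ikeda and Miyawaki lifts of elliptic forms in all degrees $n\geq3$, and for any other eigenform whose Langlands $L$-functions have their expected properties. It comes from a general theorem on Euler products whose factors depend both on $p$ and on a conjugacy class in a compact group. No Riemann hypothesis is used.
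\end{abstract}

\tableofcontents

\section{Introduction.}

We propose to find the maximal domain of meromorphy of
$$D_F(s)=\sum_{m\geq1}\lambda_F(m)m^{-s},$$
where $F$ is a Hecke eigenform of weight $k$ for $\mathrm{Sp}_{2n}(\Z)$ and $\lambda_F(m)m^{nk/2-n(n+1)/4}$ is its eigenvalue under the classical operator $T(m)$.

For $n=1$ this is Hecke's $L$-function. In higher degree the operators $T(m)$ were studied by Maass \cite{Ma} and Shimura \cite{Sh}. Shimura conjectured, and Andrianov \cite{A2} proved, that
\begin{equation}\label{factor}
D_F(s)=L(s,F,\spin)\prod_pN_{F,p}(p^{-s}),
\end{equation}
with polynomials $N_{F,p}$ of degree $2^n-2$. For $n=2$ the product is $1/\zeta(2s+1)$, and $D_F$ is meromorphic in $\C$ by \cite{A3}. From $n=3$ on the numerators depend on $F$, and most work has concerned the spinor $L$-function instead. This leaves the question for the original series.

\begin{prob}
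Is $D_F$ meromorphic in $\C$ when $F$ is a cusp form of degree $n\geq3$? If not, how far does it continue?
\end{prob}

Estermann \cite{Es} showed that $\prod_ph(p^{-s})$, with $h\in1+y\Z[y]$, has a natural boundary unless $h$ is cyclotomic. Kurokawa \cite{Ku1} extended this to coefficients which are virtual characters of a compact group. Products $\prod_pW(p,p^{-s})$ with integer coefficients are studied in \cite{dSG,dSW,BS}. In particular, for the constant form $F=1$ the series $D_F$ is a translate of the zeta function of $\mathrm{GSp}_{2n}$, whose natural boundary is found in \cite{dSG} for $n=3$ and in \cite[Ch.~6]{dSW} in general. It is therefore not a new idea that the numerators should obstruct the continuation; see also \cite{Ku2,PV}. We know of no earlier treatment of non-tempered cusp forms of degree $3$, or of cusp forms of degree $n\geq4$.

The standard method shows that the zeros of the local factors accumulate along a line. One must then check that they are not cancelled by the infinitely many $L$-functions which perform the continuation. For the Ikeda lift of $f$, after a translation, these are the functions $L(\frac12+bs,f)^{\pm1}$, $b\geq2$. The local zeros lie only about $p^{-1/2}/\log p$ from the line, and the usual bound for the number of zeros of $L(s,f)$ allows all of them to be cancelled. In a comparable situation with integer coefficients, \cite[Ch.~5]{dSW} assumes the Riemann hypothesis.

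We use instead the fact that the zeros of the dilates $L(a+bs)$ are spread regularly along rays through the origin. A test function with vanishing moments on every ray does not see them, but it does see the local zeros. Our second ingredient is a description of the leading terms of $N_{F,p}$ in all degrees.

\medskip
\textbf{Notation:}

We write $s=\sigma+i\tau$, and $\dv f$ for the divisor (zeros minus poles) of $f$ in $\sigma>0$. A line is a \emph{natural boundary} if there is no meromorphic continuation to any disc centred on it. A set of primes is \emph{thick} if the sum of their reciprocals diverges. The $j$-th elementary symmetric function is $e_j$.

We put $t=1/p$. The Satake parameters $x_0,\dots,x_n$ of $F$ at $p$ are normalized by $x_0^2x_1\cdots x_n=1$. For $I\subseteq\{1,\dots,n\}$ let $x_I=\prod_{i\in I}x_i$. The parameters define a class $c_p$ in $\Spin_{2n+1}(\C)$, with eigenvalues $1,x_i^{\pm1}$ in the standard representation and $x_0x_I$ in the spin representation. The two traces are
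$$v=1+\sum_{i=1}^n(x_i+x_i^{-1}),\qquad w=x_0\prod_{i=1}^n(1+x_i).$$

\begin{defi}
A \emph{datum} is a compact connected semisimple Lie group $K$, possibly trivial, together with elements $g_p\in K$ indexed by the primes, such that the following holds for some constant $C$.
\begin{itemize}
\item[(L)] For every irreducible representation $\rho$ of $K$, the function $L(s,\rho)=\prod_p\det(1-\rho(g_p)p^{-s})^{-1}$ is meromorphic in $\C$ and has no zero at $s=1$. For $T\geq1$ it has at most $C(T+\dim\rho)^C$ zeros and poles in $\sigma>0$, $|\tau|\leq T$, counted with multiplicity.
\end{itemize}
\end{defi}

\begin{defi}
Given a datum, consider a finite sum
\begin{equation}\label{W}
W(g,t,y)=1+\sum_{a,b}\chi_{a,b}(g)\,t^ay^b=\sum_aW^{(a)}(g,y)\,t^a,
\end{equation}
where $a\geq0$ is real, $b\geq1$ is an integer and $\chi_{a,b}$ is a virtual character of $K$. We put
$$W_p(y)=W(g_p,1/p,y),\qquad Z(s)=\prod_pW_p(p^{-s}).$$
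We call $W^{(0)}$ the \emph{main part}. It is \emph{cyclotomic} if it is independent of $g$ and all its roots are roots of unity.
\end{defi}

\begin{defi}\label{adm}
The eigenform $F$ is \emph{admissible}, with \emph{exponents} $a_1,\dots,a_n\geq0$, if there are a datum and a homomorphism $\psi:K\to\Spin_{2n+1}(\C)$ such that $c_p$ is the class of $\psi(g_p)p^{-H}$ for all $p$. Here $H\in\mathfrak{so}_{2n+1}(\C)$ is a fixed semisimple element, centralized by $\psi(K)$, with eigenvalues $0,\pm a_1,\dots,\pm a_n$.
\end{defi}

The conjectures of Langlands and Arthur predict that every eigenform is admissible. For the shape of $K$ in level one, see \cite[Appendix B]{ChR}.

\section{Statement of the results.}

The first theorem combines the arguments of \cite{Ku1} and \cite{dSG}. We include its short proof.

\begin{theo}\label{T1}
The product $Z(s)$ continues meromorphically to $\sigma>0$. If $W^{(0)}(1,y)$ has a root with $|y|<1$, then $\sigma=0$ is a natural boundary.
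\end{theo}

Our main analytic result concerns cyclotomic main parts. Let $\delta_p$ be the maximum of $1-|y|$ over the roots of $W_p$ in $|y|<1$, and put $\delta_p=0$ if there is no such root. Consider the property
\begin{itemize}
\item[(R)] for some $\kappa>0$, we have $\delta_p\ll p^{-\kappa}$ for all $p$, and $\delta_p\gg p^{-\kappa}$ on a thick set of primes.
\end{itemize}

\begin{theo}\label{T2}
If the main part of $W$ is cyclotomic and (R) holds, then $\sigma=0$ is a natural boundary of $Z(s)$.
\end{theo}

These two theorems cover every admissible eigenform.

\begin{theo}\label{T3}
Let $F$ be an admissible eigenform of degree $n\geq3$. Let $d_0\leq d_1\leq\dots\leq d_n$ be the numbers $1,a_1,\dots,a_n$ in increasing order, and put
$$\gamma=\min_{2\leq j\leq n}\frac{d_0+d_1+\dots+d_j}{j},\qquad\beta=\frac{a_1+\dots+a_n}{2}-\gamma.$$
Then $D_F$ continues meromorphically to $\sigma>\beta$, and the line $\sigma=\beta$ is a natural boundary.
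\end{theo}

\begin{theo}\label{T4}
In each of the following cases, with no assumption of admissibility, $D_F$ is meromorphic in a half-plane $\sigma>\beta$ whose edge is a natural boundary.
\begin{enumerate}
\item[(i)] $F$ is an Ikeda lift of even degree $n\geq4$. Here $\beta=n^2/8-1$.
\item[(ii)] $F$ is a non-zero Miyawaki lift, of odd degree $n\geq3$, of two elliptic eigenforms. Here $\beta=(n+1)(n-3)/8$. Such lifts exist in every odd degree $n\geq3$.
\item[(iii)] $n\geq3$, and an iterate of the Siegel operator maps $F$ to a non-zero form which is a constant, an elliptic cusp form, a Saito--Kurokawa lift, or as in (i) or (ii). Here $\beta$ is given by Theorem \ref{T3}.
\item[(iv)] $F$ is any eigenform of degree $3$. Here $\beta=0$ for all cusp forms, and $\beta=k/2-2$ for the non-cuspidal forms not covered by (iii).
\end{enumerate}
Thus $D_F$ is meromorphic in $\C$ for all cuspidal eigenforms of degree $n$ if and only if $n\leq2$.
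\end{theo}

\begin{rem}
With unnormalized eigenvalues, the boundary is $\sigma=15$ for Miyawaki's cusp form of degree $3$ and weight $12$, and $\sigma=12$ for the Schottky form. For $F=1$ we find $\gamma=2$, which recovers the boundary $\sigma=4$ of the zeta function of $\mathrm{GSp}_6$.
\end{rem}

\begin{rem}
For a general cusp form of degree $n\geq4$ the result remains conditional on admissibility. The cuspidal part of (iv) rests, through \cite{CL,CG}, on Arthur's endoscopic classification; see the introduction of \cite{CG} for its status. Parts (i)--(iii), and hence the last assertion of Theorem \ref{T4}, do not use that classification.
\end{rem}

\section{Proof of Theorem \ref{T1}.}

\subsection{Meromorphic continuation of $Z(s)$.}

We extend $\det(1-\xi z)$ and $L(s,\xi)$ multiplicatively to virtual characters $\xi$. The following expansion goes back to Estermann and Kurokawa.

\begin{lem}\label{expansion}
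There are virtual characters $\xi_{a,b}$ such that, as formal series in $y$,
$$W=\prod_{b\geq1}\prod_{a\geq0}\det(1-\xi_{a,b}\,t^ay^b).$$
They have the following properties.
\begin{enumerate}
\item[(a)] For given $b$, the number of pairs $(a,\rho)$ with $\rho$ occurring in $\xi_{a,b}$, and the dimensions of these $\rho$, are bounded by a polynomial in $b$.
\item[(b)] Suppose that $W^{(0)}$ is cyclotomic. Then only finitely many pairs $(a,\rho)$ with $a<1$ occur as $b$ varies. For each of them, the multiplicity of $\rho$ in $\xi_{a,b}$ is a quasi-polynomial in $b$ for large $b$.
\end{enumerate}
\end{lem}

\begin{proof}
The series $\det(1-\xi z)=1-\xi z+\cdots$ has virtual characters as coefficients. So the $\xi_{a,b}$ exist, by induction on $b$. Taking logarithms and applying M\"obius inversion gives
\begin{equation}\label{mob}
\sum_{a,b}\xi_{a,b}(g)\,t^ay^b=-\sum_{l\geq1}\frac{\mu(l)}{l}\log W(g^l,t^l,y^l).
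\end{equation}
In the coefficient of $y^b$ on the right, each exponent of $t$ is a sum of at most $b$ exponents of $W$. Likewise each weight of $K$ is a sum of at most $b$ weights occurring in $W$. With Weyl's dimension formula this proves (a).

In case (b), the $\xi_{0,b}$ are integers which vanish for large $b$. Only finitely many $a\in(0,1)$ are sums of exponents of $W$. For such an $a$, the coefficient of $t^a$ in \eqref{mob} involves finitely many $l$, and finitely many terms of the series $\log\bigl(1+(W-W^{(0)})/W^{(0)}\bigr)$. It is therefore a finite combination of irreducible characters, whose coefficients are rational functions of $y$ with poles at roots of unity.
\end{proof}

\begin{prop}\label{cont}
The product $Z(s)$ continues meromorphically to $\sigma>0$, and
\begin{equation}\label{divZ}
\dv Z=\sum_p\dv W_p(p^{-s})-\sum_{b\geq1}\sum_{a<1}\dv L(a+bs,\xi_{a,b}).
\end{equation}
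\end{prop}

\begin{proof}
Fix $B\geq1$ and put
$$R_p(y)=W_p(y)\prod_{b\leq B}\prod_a\det\bigl(1-\xi_{a,b}(g_p)p^{-a}y^b\bigr)^{-1}.$$
In $|y|<1$ this function is holomorphic and has the same zeros as $W_p$. For $|y|\leq1/2$ it equals $1+O_B(|y|^{B+1})$, uniformly in $p$. Hence $\prod_pR_p(p^{-s})$ converges normally in $\sigma>1/(B+1)$, and
$$Z(s)=\prod_{b\leq B}\prod_aL(a+bs,\xi_{a,b})^{-1}\prod_pR_p(p^{-s})$$
continues $Z$ to that half-plane. There $L(a+bs,\rho)$ has no zero or pole if $a\geq1$ or $b>B$.
\end{proof}

\subsection{The natural boundary of $Z(s)$.}

\begin{lem}\label{near}
For every neighbourhood $U$ of $1$ in $K$, the set of primes with $g_p\in U$ is thick.
\end{lem}

\begin{proof}
We may assume that $U$ is open and $U\neq K$. Let $\chi$ be the character of a faithful representation containing the trivial one. Then $|\chi(g)|=\chi(1)$ only for $g=1$, so $\theta=\max_{K\setminus U}|\chi|<\chi(1)$. The function $|\chi|^{2l}$ is a character, in which the trivial representation has multiplicity $\int_K|\chi|^{2l}$. No $L(s,\rho)$ vanishes at $1$, so
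$$\sum_p|\chi(g_p)|^{2l}p^{-\sigma}\geq\Bigl(\int_K|\chi|^{2l}\Bigr)\log\frac1{\sigma-1}+O_l(1)\qquad(\sigma\to1^+).$$
If the set were not thick, we would get $\int_K|\chi|^{2l}\leq\theta^{2l}$. This is false for large $l$.
\end{proof}

Suppose that a non-zero meromorphic function on $\sigma>0$ continues across a point of the axis. The zeros and poles of the continuation are isolated. So the function has no zero or pole in some box
\begin{equation}\label{box}
\mathcal B=\{0<\sigma<\sigma_0,\ \tau\in\mathcal I\},
\end{equation}
where $\mathcal I$ is a bounded open interval whose closure does not contain $0$.

Assume that this happens for $Z$, and that $W^{(0)}(1,y)$ has a root in $|y|<1$. By Rouch\'e's theorem and Lemma \ref{near}, there is a thick set $\mathcal P$ of primes for which $W_p$ has a root in a fixed compact subset of $0<|y|<1$. Such a root gives a progression of zeros of $W_p(p^{-s})$ with real part $\asymp1/\log p$ and difference $2\pi i/\log p$. For large $p$, two consecutive terms lie in $\mathcal B$.

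By \eqref{divZ}, each of these two points is a zero or pole of some $L(a+bs,\rho)$, with $\rho$ occurring in $\xi_{a,b}$ and $b\ll\log p$. For $p\leq x$ there are at most $(\log x)^{O(1)}$ such points in all, by (L) and Lemma \ref{expansion}(a). The difference of the two points determines $p$. So $\mathcal P$ has at most $(\log x)^{O(1)}$ elements up to $x$, and is not thick. This contradiction proves Theorem \ref{T1}. \qed

\section{Proof of Theorem \ref{T2}.}

By \eqref{divZ} and Lemma \ref{expansion}(b), Theorem \ref{T2} follows from the next proposition, applied with the functions $L_j(s)=L(a+s,\rho)$.

\begin{prop}\label{rays}
Let $W_p$ be polynomials of bounded degree with bounded coefficients, such that $W_p(0)=1$ and (R) holds. Let $Z$ be meromorphic in $\sigma>0$, with
$$\dv Z=\sum_p\dv W_p(p^{-s})+\sum_j\sum_{b\geq1}c_j(b)\dv L_j(bs).$$
Assume that $j$ takes finitely many values, and that each $c_j$ is a quasi-polynomial for large $b$. Assume also that each $L_j$ is meromorphic in $\sigma>0$, has no zero or pole in $\sigma>1$, and has $O(T^C)$ zeros and poles with $|\tau|\leq T$ for $T\geq1$, counted with multiplicity. Then $\sigma=0$ is a natural boundary of $Z$.
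\end{prop}

\begin{proof}
Otherwise $\dv Z$ vanishes on a box \eqref{box}. Replacing $Z(s)$ by $\overline{Z(\bar s)}$ if necessary, we may assume that $\mathcal I\subset(0,\infty)$.

\emph{The test function.} Choose an integer $d\geq1$ larger than the degrees of the $c_j$. Choose a smooth function $\eta\geq0$, not identically zero, with compact support in $\log\mathcal I$. Define an operator $\Lambda$, and a function $\varphi$ supported in $\mathcal I$, by
$$\Lambda=\prod_{l=2}^{d+1}\Bigl(\frac{\mathrm d}{\mathrm du}-l\Bigr),\qquad e^u\varphi(e^u)=(\Lambda\eta)(u).$$
Integration by parts gives
\begin{equation}\label{mom}
\int_0^\infty\tau^{-l}\varphi(\tau)\,\mathrm d\tau=\int_{-\infty}^\infty e^{-lu}(\Lambda\eta)(u)\,\mathrm du=0\qquad(2\leq l\leq d+1).
\end{equation}
For a real parameter $u$ put
$$\Psi_u(\sigma+i\tau)=\eta\bigl(u+\log(\sigma/\tau)\bigr)\,\varphi(\tau).$$
On its support $\tau\in\mathcal I$ and $\sigma\asymp e^{-u}$. So for large $u$ the sum of $\Psi_u$ over $\dv Z$ is zero. We compute the two parts of this sum.

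\emph{The functions $L_j$.} Let $z$ be a zero or pole of $L_j$, with imaginary part $T$. It contributes only if $T\geq\inf\mathcal I$. The first factor of $\Psi_u$ is constant on rays, so the points $z/b$ contribute the order of $L_j$ at $z$ times
$$\eta\bigl(u+\log(\Re z/T)\bigr)\sum_{b\geq1}c_j(b)\varphi(T/b).$$
Only $b\asymp T$ occur. For $0\leq l<d$ and a fixed modulus $q$, Poisson summation gives
$$\sum_{b\equiv b_0\ (q)}b^l\varphi(T/b)=\frac{T^{l+1}}q\int_0^\infty\tau^{-l-2}\varphi(\tau)\,\mathrm d\tau+O_M(T^{-M})$$
for every $M$. The integral vanishes by \eqref{mom}. Summing over $z$, we find that the $L_j$ contribute $O(1)$, uniformly in $u$.

\emph{The local factors.} Call a function of $u$ \emph{negligible} if it is $O_M(e^{u/\kappa}u^{-M})$ for every $M$ as $u\to\infty$.

A root $y$ of $W_p$ with $|y|<1$ gives a progression of zeros with difference $2\pi i/\log p$ and real part
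$$\sigma_{p,y}=\frac{-\log|y|}{\log p}\ll\frac{p^{-\kappa}}{\log p}.$$
The line $\sigma=\sigma_{p,y}$ can therefore meet the support of $\Psi_u$ only if
\begin{equation}\label{range}
p\ll(e^u/u)^{1/\kappa}.
\end{equation}
Each $\tau$-derivative of $\Psi_u$ is bounded uniformly in $u$ and $\sigma$. By Poisson summation, the progression contributes
$$\frac{\log p}{2\pi}\int\Psi_u(\sigma_{p,y}+i\tau)\,\mathrm d\tau+O_M\bigl((\log p)^{-M}\bigr).$$
The integral equals $\bigl(\Lambda(\eta*\eta)\bigr)(u+\log\sigma_{p,y})$. The sum of the errors over the range \eqref{range} is negligible. Hence $\Lambda f$ is negligible, where
$$f(u)=\sum_p\ \sum_{W_p(y)=0,\ |y|<1}(\log p)\,(\eta*\eta)(u+\log\sigma_{p,y}),$$
the roots being counted with multiplicity.

\emph{Conclusion.} By \eqref{range} and Chebyshev's bound, $f$ and each of its derivatives are $O(e^{u/\kappa}u^{-1/\kappa})$. In particular they are $o(e^{u/\kappa})$.

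Now if $h=o(e^{u/\kappa})$ and $h'-lh$ is negligible, then $h$ is negligible. To see this, integrate $(e^{-lu}h)'$ from a fixed point when $l<1/\kappa$. When $l\geq1/\kappa$, integrate it from $+\infty$, where $e^{-lu}h$ tends to $0$. Removing the factors of $\Lambda$ one at a time, we conclude that $f$ is negligible.

The function $\eta*\eta$ is non-negative and is bounded below by a positive constant on some interval. So the number of pairs $(p,y)$ with $\sigma_{p,y}\geq e^{-u}$ is negligible. Every prime $p\leq x$ in the thick set of (R) gives a pair with $\sigma_{p,y}\gg x^{-\kappa}/\log x$. That set therefore has $O_M(x(\log x)^{1/\kappa-M})$ elements up to $x$ for every $M$. This is impossible for a thick set.
\end{proof}

\section{Proof of Theorem \ref{T3}.}

\subsection{The numerator of the Hecke series.}

Let $P_\mu$ be the Hall--Littlewood polynomials. By \cite{A2} and \cite[III.5, Example 5, and V.5]{Mac}, we have $\sum_m\lambda_F(p^m)Y^m=S_n(x_0Y)$, where
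\begin{equation}\label{S}
S_n(X)=\sum_{m\geq0}X^m\sum_{\mu_1\leq m}P_\mu(x_1,\dots,x_n;t)=\sum_I\frac{\Phi_I}{1-x_IX}.
\end{equation}
Here $\Phi_I$ is obtained from
$$\Phi=\prod_i\frac1{1-x_i}\prod_{i<j}\frac{1-tx_ix_j}{1-x_ix_j}$$
by inverting the $x_i$ with $i\in I$. Put
$$Q_n=\prod_I(1-x_IX),\qquad N_n=Q_nS_n\in\Z[x_1,\dots,x_n,t,X],$$
so that $N_{F,p}(Y)=N_n(x_0Y)$. By \eqref{S}, $N_n$ is symmetric in the $x_i$, it reduces to $N_{n-1}$ at $x_n=0$, and it is invariant under the reflections $(x_i,X)\mapsto(x_i^{-1},x_iX)$.

We use two known cases. With $X=x_0Y$, so that $Y^2=x_1\cdots x_nX^2$ and $wY=X\prod_i(1+x_i)$, they read
\begin{align}
N_3&=1-(1+tv+t^2)Y^2+t(1+t)wY^3-t(1+tv+t^2)Y^4+t^3Y^6,\label{N3}\\
N_4|_{t=0}&=1-(1+v)Y^2+wY^3-wY^5+(1+v)Y^6-Y^8.\label{N4}
\end{align}
The first is Andrianov's formula \cite{A1,PV}. At $t=0$, \eqref{S} is Weyl's formula: the coefficient of $Y^m$ is the character of the $m$-th Cartan power of the spin representation. So \eqref{N4} is the numerator of the equivariant Hilbert series of the spinor tenfold \cite{BN,CoR}, restricted from $\Spin_{10}$ to $\Spin_9$.

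Let $z_0,\dots,z_n$ be the variables $x_1,\dots,x_n,t$, taken in any order. Putting $t=0$ or $x_3=0$ in \eqref{N3} shows that
\begin{equation}\label{three}
N_n|_{z_3=\dots=z_n=0}=1-z_0z_1z_2X^2.
\end{equation}
For a monomial $z_0^{\nu_0}\cdots z_n^{\nu_n}X^j$ which occurs in $N_n$, put
$$E_i=\sum_{l\neq i}\nu_l-j,\qquad E_{01}=\sum_{l\geq2}\nu_l-\frac j2.$$

\begin{lem}\label{strand}
\begin{enumerate}
\item[(a)] For each $i$ we have $E_i\geq0$, and the sum of the terms of $N_n$ with $E_i=0$ is
$$1+\sum_{j=2}^n(-1)^{j-1}(z_i+z_i^2+\dots+z_i^{j-1})\,e_j(z_l:l\neq i)\,X^j.$$
\item[(b)] We have $E_{01}\geq0$. If $E_{01}=0$, then $E_0=0$ or $E_1=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $u=z_i$. Multiply the other $z_l$ by $\epsilon$ and divide $X$ by $\epsilon$. This multiplies a monomial by $\epsilon^{E_i}$. So it is enough to prove, for generic values of the variables, that
\begin{equation}\label{lim}
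\lim_{\epsilon\to0}N_n=\frac1{1-u}\Bigl(\prod_{l\neq i}(1-uz_lX)-u\prod_{l\neq i}(1-z_lX)\Bigr).
\end{equation}

First let $u=t$. We have $N_n=\sum_\mu P_\mu X^{\mu_1}\prod_{I\neq\emptyset}(1-x_IX)$, which tends to $\sum_{m\geq0}P_{(m)}X^m\prod_l(1-x_lX)$. Then \eqref{lim} follows from the identity
$$1+(1-t)\sum_{m\geq1}P_{(m)}X^m=\prod_l\frac{1-tx_lX}{1-x_lX}$$
of \cite[III.2]{Mac}.

By symmetry, the remaining case is $u=x_1$. Let $l,l'$ run over $2,\dots,n$, and put
$$G(X)=\prod_l(1-x_lX),\qquad e=\sum_lx_l,\qquad C_l=\prod_{l'\neq l}(1-x_{l'}/x_l)^{-1}.$$
After scaling, $Q_n\sim\epsilon^{-2}uX^2G(X)G(uX)$. Up to $O(\epsilon^3)$, the terms of the last sum in \eqref{S} are as follows:
$$
\begin{array}{ll}
I=\emptyset\text{ and }I=\{1\}\text{ together:}&\displaystyle\epsilon^2\,\frac{1+(1+u)eX}{uX^2},\\[3mm]
I=\{l\}:&\displaystyle\epsilon^2\,\frac{C_lx_l(x_l-tu)}{u(1-u)(1-x_lX)},\\[3mm]
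I=\{1,l\}:&\displaystyle-\epsilon^2\,\frac{C_lux_l(ux_l-t)}{(1-u)(1-ux_lX)}.
\end{array}
$$
The other terms are $O(\epsilon^4)$, since each inverted $x_l$ gives two factors $O(\epsilon)$ in $\Phi_I$. Use the partial fraction expansion $\sum_lC_l/(1-x_lX)=1/G(X)$. It shows that $\epsilon^{-2}uX^2S_n$ tends to
\begin{align*}
1+(1+u)eX&+\frac1{1-u}\Bigl(\frac{1-tuX}{G(X)}-1-eX+tuX\Bigr)\\
&-\frac u{1-u}\Bigl(\frac{1-tX}{G(uX)}-1-ueX+tX\Bigr).
\end{align*}
The terms without $G$ cancel. Multiplying by $G(X)G(uX)$ gives \eqref{lim}.

(b) One of $z_0,z_1$ is different from $t$, say $z_1$. The reflection in $z_1$ takes our monomial to another monomial of $N_n$, with $\nu_1$ replaced by $j-\nu_1$. The number $E_{01}$ is the mean of the values of $E_0$ on these two monomials.
\end{proof}

Call a monomial of $N_n$ \emph{extremal} if some $E_i$ vanishes. Call it \emph{alternating} if $j\geq1$ and its coefficient has the sign of $(-1)^{j-1}$. By Lemma \ref{strand}, every non-constant extremal monomial is alternating. Moreover, for $2\leq j\leq n$, the product of $X^j$ with any $j+1$ distinct variables $z_l$ occurs with coefficient $(-1)^{j-1}$.

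Now give $x_i$ the exponent $a_i$ and $t$ the exponent $1$. Order the variables so that $z_i$ has exponent $d_i$, and define the \emph{weight} of a monomial by
$$\wt=\sum_id_i\nu_i-\gamma j.$$
Let $J$ attain the minimum which defines $\gamma$. Then $M_0=z_0\cdots z_JX^J$ has weight $0$.

\begin{lem}\label{signs}
All monomials of $N_n$ have weight $\geq0$. If $d_3>0$, the non-constant monomials of weight $0$ are alternating. If in addition $M_0$ is the only one, then there are monomials of positive weight, and those of least positive weight are alternating.
\end{lem}

\begin{proof}
\emph{Case $d_2=0$.} Here $\gamma=0$, so the first assertion is clear. The variables $z_0,z_1,z_2$ are among the $x_i$. If $d_3>0$, the part of weight $0$ is \eqref{three}. The least positive weight is $d_3$, and a monomial of this weight has total degree $1$ in $z_3,\dots,z_n$. It is thus a term of \eqref{N3} linear in $t$, or a term of \eqref{N4} linear in $x_4$. All such terms are alternating.

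\emph{Case $d_2>d_0+d_1$.} Here $J=2$, and comparison of coefficients gives
$$\wt=d_1E_0+d_0E_1+(d_2-d_0-d_1)E_{01}+\sum_{l\geq3}(d_l-d_2)\nu_l\geq0.$$
By \eqref{three}, a non-extremal monomial involves some $z_l$ with $l\geq3$. By Lemma \ref{strand}(b) it has $E_{01}>0$. So its weight exceeds $d_3-d_2$. But $d_3-d_2$ is the weight of $z_0z_1z_3X^2$, and it is positive if $M_0$ is the only non-constant monomial of weight $0$. All the assertions follow.

\emph{Case $0<d_2\leq d_0+d_1$.} Here $0<\gamma\leq d_0+d_1$. Hence $\sum_{i\leq j}(\gamma-d_i)\leq\gamma$ for all $0\leq j\leq n$, with equality for $j=J$. So the numbers $\omega_i=\max(\gamma-d_i,0)$ have sum $\gamma$, and
$$\wt=\sum_i\omega_iE_i+\sum_l\max(d_l-\gamma,0)\,\nu_l\geq0.$$
A non-extremal monomial has all $E_i\geq1$, and involves some $z_l$ with $l\geq3$. Its weight is therefore at least $\max(\gamma,d_3)>0$.

It remains to exhibit a non-constant monomial other than $M_0$ with a weight smaller than $\max(\gamma,d_3)$. If $J\geq3$, take $z_0\cdots z_{J-1}X^{J-1}$, of weight $\gamma-d_J<\gamma$. If $J=2$, take $z_0z_1z_3X^2$, of weight $d_3-d_2<d_3$.
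\end{proof}

\subsection{The natural boundary of $D_F(s)$.}

We may assume that all $g_p$ lie in a maximal torus of $K$. After conjugation, for $g$ in this torus, the parameters of $\psi(g)p^{-H}$ are
$$x_0=\chi_0(g)p^{(a_1+\dots+a_n)/2},\qquad x_i=\chi_i(g)p^{-a_i}\quad(1\leq i\leq n),$$
where the $\chi_i$ are characters of the torus. Let $W(g,1/p,y)$ be the value of $N_n$ at these parameters and at $X=\chi_0(g)p^\gamma y$. A monomial of $N_n$ contributes its coefficient, times a character of the torus, times $p^{-\wt}y^j$.

The coefficients of $N_n(x_0Y)$, as a polynomial in $t$ and $Y$, are Weyl invariant. So they are virtual characters of $\Spin_{2n+1}$. Decomposing representations into eigenspaces of $H$, we see that the coefficients of $W$ are virtual characters of $K$. By Lemma \ref{signs}, $W$ has the form \eqref{W}. Formula \eqref{factor} becomes
$$D_F(s)=L(s,F,\spin)\,Z(s-\beta).$$
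The first factor is a finite product of translates of functions $L(s,\rho)$, hence meromorphic in $\C$. So it remains to show that $\sigma=0$ is a natural boundary of $Z$. There are three cases.

\emph{First suppose that $d_3=0$.} Then the number $r$ of vanishing exponents is at least $4$. By Weyl's dimension formula,
$$W^{(0)}(1,y)=(1-y)^{2^r}\sum_{m\geq0}y^m\prod_{1\leq i\leq j\leq r}\frac{m+i+j-1}{i+j-1}.$$
The product is a polynomial in $m$ of degree $\binom{r+1}2$. It vanishes at $-1,\dots,-(2r-1)$ and equals $2^r$ at $m=1$. The sum is therefore $h(y)(1-y)^{-\binom{r+1}2-1}$, where $h$ is a polynomial with
$$h(0)=1,\qquad h'(0)=2^r-\binom{r+1}2-1>\binom{r-1}2\geq\deg h.$$
So $h$ has a root in $|y|<1$, and Theorem \ref{T1} applies.

\emph{Next suppose that $d_3>0$ and that there are at least two non-constant monomials of weight $0$.} They are alternating, so $W^{(0)}(1,-1)\leq-1$. Then $W^{(0)}(1,y)$ has a root in $(-1,0)$, and Theorem \ref{T1} applies again.

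\emph{Finally suppose that $d_3>0$ and that $M_0$ is the only such monomial.} Then $W^{(0)}=1-\chi(g)(-y)^J$, where $\chi$ is a Weyl invariant character of the torus. Since $K$ is semisimple, $\chi=1$, and the main part is cyclotomic.

Let $\kappa$ be the least positive weight. The roots of $W^{(0)}$ are simple, so $\delta_p\ll p^{-\kappa}$. As in \cite[Ch.~5]{dSW} and \cite{De}, we follow one of these roots to first order. Near $-1$, the polynomial $W_p$ has the root
$$y_p=-1-\frac{W^{(\kappa)}(g_p,-1)}J\,p^{-\kappa}+o(p^{-\kappa}).$$
By Lemma \ref{signs}, $W^{(\kappa)}(1,-1)<0$. So $1-|y_p|\gg p^{-\kappa}$ when $p$ is large and $g_p$ is close to $1$. Lemma \ref{near} now gives (R), and Theorem \ref{T2} applies. \qed

\section{Proof of Theorem \ref{T4}.}

\subsection{Lifts and Eisenstein series.}

Let $f,f'$ be elliptic cuspidal eigenforms of level one, not necessarily distinct. Their normalized Satake parameters $\alpha^{\pm1},\alpha'^{\pm1}$ at $p$ define an element $g_p$ of $\mathrm{SU}(2)^2$, by Deligne's theorem.

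This is a datum. Indeed, by \cite{NT} all symmetric powers of $f$ and $f'$ are cuspidal automorphic. So each $L(s,\rho)=L(s,\mathrm{Sym}^lf\times\mathrm{Sym}^{l'}f')$ is a Rankin--Selberg $L$-function, of conductor $1$ and with archimedean parameters $O(1+l+l')$. It has no zero at $s=1$ by \cite{Sha}. The bound for its zeros follows from \cite[Prop.~5.7]{IK}.

The Ikeda lift \cite{I1} of $f$ to degree $2m$ has the parameters
$$x_0=\alpha^{-m},\qquad x_i=\alpha p^{i-m-1/2}\quad(1\leq i\leq2m);$$
see \cite{Sc}. A non-zero Miyawaki lift \cite{I2} of $f,f'$ to degree $2m+1$ is an eigenform with the same $x_1,\dots,x_{2m}$, and with $x_{2m+1}=\alpha'^2$ and $x_0=\alpha^{-m}\alpha'^{-1}$; see \cite{Ha}.

Let $V,V'$ be the standard representations of the two factors of $\mathrm{SU}(2)^2$. Consider the orthogonal representations
$$(V\otimes\mathrm{Sym}^{2m-1})\oplus1\qquad\text{and}\qquad(V\otimes\mathrm{Sym}^{2m-1})\oplus\mathrm{Sym}^2V'$$
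of the simply connected group $\mathrm{SU}(2)^2\times\mathrm{SL}_2(\C)$. They lift to the spin groups, and the lifts take $\bigl(g_p,\mathrm{diag}(p^{-1/2},p^{1/2})\bigr)$ to the classes just described.

So both lifts are admissible. The exponents are $\frac12,\frac32,\dots,m-\frac12$, each taken twice, together with $0$ in the Miyawaki case. Their sum is $m^2$. We find $\gamma=1$ for Ikeda lifts and $\gamma=\frac12$ for Miyawaki lifts, which gives the values of $\beta$ in (i) and (ii).

We next show that non-zero Miyawaki lifts exist in each degree $n=2m-1\geq3$. Let $\ell\equiv m\pmod2$. By \cite{Ko}, the Ikeda lift extends to a linear map on the cuspidal plus space of weight $\ell+\frac12$. It sends $\sum c(D)q^D$ to a form of degree $2m$ whose coefficient at $T$ is $c(\det2T)$ plus a combination of the $c(D)$ with $D<\det2T$.

Apply this map to $\Delta(4z)^{4^{m-1}}\mathcal H(z)$. Here $\mathcal H$ is Cohen's Eisenstein series of weight $\frac52$ for even $m$, and of weight $\frac72$ for odd $m$. The first non-zero coefficient of this product is $c(4^m)$. Restrict its lift to the product of the half-spaces of degrees $n$ and $1$. The coefficient of the restriction at $(1_n,1)$ is the sum of the coefficients at the matrices $T>0$ with diagonal blocks $1_n$ and $1$. All of these except $T=1_{2m}$ have $\det2T<4^m$, so the sum is $c(4^m)\neq0$. By linearity, the Ikeda lift of some eigenform $f$ has a non-zero restriction. Its Petersson product, in the last variable, with some eigenform $f'$ is then non-zero. This product is the Miyawaki lift.

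Finally, suppose that the Siegel operator maps $F$ to $F'\neq0$. By \cite{Zh}, $F'$ is an eigenform, and the parameters of $F$ are obtained from those of $F'$ by adjoining $x_n=p^{n-k}$ and multiplying $x_0$ by $p^{(k-n)/2}$. So $F$ is admissible if $F'$ is. This proves (iii).

\subsection{Forms of degree three.}

Three kinds of form remain.
\begin{enumerate}
\item[(A)] The Siegel operator maps $F$ to a non-zero cusp form of degree $2$ which is not a Saito--Kurokawa lift. Then $k\geq10$, $x_3=p^{3-k}$, and $|x_1|=|x_2|=1$ by \cite{We}.
\item[(B)] $F$ is cuspidal and $|x_i|=1$ for all $i$ and $p$.
\item[(C)] $F$ is cuspidal, $|x_1|=1$ and $(x_2,x_3)=(\alpha p^{-1/2},\alpha^{-1}p^{-1/2})$, where $\alpha^{\pm1}$ are the parameters of a fixed elliptic cuspidal eigenform.
\end{enumerate}

To see that (B) and (C) exhaust the cusp forms, we use \cite[Ch.~8]{CL}. The standard parameter of $F$ is a sum $\boxplus\,\pi_i[m_i]$ of orthogonal terms, with $\pi_i$ self-dual, cuspidal, unramified and tempered at every prime. Its infinitesimal character has the eigenvalues $0,\pm(k-1),\pm(k-2),\pm(k-3)$, with $k\geq12$. So a term with $m_i>1$ has $\pi_i$ on $\mathrm{PGL}_2$ and $m_i\leq3$. Such a $\pi_i$ is symplectic, whence $m_i=2$, and there is at most one such term.

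For cusp forms, $L(s,F,\std)$ is thus a product of translates of Godement--Jacquet $L$-functions. The same holds for $L(s,F,\spin)$ by \cite[\S7]{CG}. In case (A) the spinor $L$-function is meromorphic in $\C$ by \cite{A3,Zh}. So we need only study $Z(s)=\prod_pW_p(p^{-s})$, where $W_p(y)=N_{F,p}(p^{-\beta}y)$, with $\beta=k/2-2$ in case (A) and $\beta=0$ otherwise.

The Hecke eigenvalues are real, so $W_p$ has real coefficients. For cusp forms, \eqref{N3} gives
\begin{equation}\label{pm}
W_p(1)+W_p(-1)=-2t(1+t)(1+v).
\end{equation}

\emph{Cases (A) and (B).} These follow a known pattern; compare case 4 of \cite[Theorem 1]{BS}. By \eqref{N3}, $W_p=1-y^2+O(t|y|^2)$ for $|y|\leq1$. So the Euler product of $\zeta(2s)Z(s)$ converges normally in $\sigma>0$. If infinitely many $W_p$ have a root in $|y|<1$, its zeros accumulate at every point of the axis, which is then a natural boundary.

In case (A), \eqref{N3} gives $W_p(1)=-p^{4-k}+O(p^{7/2-k})$. So $W_p$ has a root in $(0,1)$ for all large $p$. In case (B), $L(s,F,\std)$ has no zero at $s=1$, so $\sum_p(1+v)p^{-\sigma}\to+\infty$ as $\sigma\to1^+$. Hence $1+v>0$ for infinitely many $p$. For these primes, \eqref{pm} gives a root in $(-1,1)$.

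\emph{Case (C).} The eigenvalues of $c_p$ in both representations have modulus at most $p^{1/2}$. For $|y|\leq1/2$, formula \eqref{N3} gives
$$\frac{W_p(y)}{1-y^2}=1-tv(y^2+y^4+\cdots)+tw(y^3+y^5+\cdots)+O(t|y|^2).$$
Hence, for every $B\geq2$,
$$Z(s)=\frac1{\zeta(2s)}\ \prod_{\substack{2\leq b\leq B\\ b\text{ even}}}L(1+bs,F,\std)^{-1}\prod_{\substack{3\leq b\leq B\\ b\text{ odd}}}L(1+bs,F,\spin)\ \prod_pR_p(p^{-s}).$$
Here $R_p$ is holomorphic in $|y|<1$ with the same zeros as $W_p$, and $R_p=1+O_B(t|y|^2+|y|^{B+1})$ for $|y|\leq1/2$. So $Z$ is meromorphic in $\sigma>0$, and its divisor has the form required in Proposition \ref{rays}.

It remains to check (R), with $\kappa=\frac12$. Since $W_p=1-y^2+O(p^{-1/2})$ on the unit disc, we have $\delta_p\ll p^{-1/2}$. Also $v=(\alpha+\alpha^{-1})p^{1/2}+O(1)$, and by Lemma \ref{near} the primes with $\alpha+\alpha^{-1}>1$ form a thick set. For large primes in this set, \eqref{pm} shows that one of $W_p(\pm1)$ is at most $-\frac12p^{-1/2}$. As $W_p(0)=1$ and $W_p'$ is bounded on $[-1,1]$, it follows that $\delta_p\gg p^{-1/2}$. Proposition \ref{rays} completes the proof. \qed

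\end{document}
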